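\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\uv}[1]{\hat{\mathbf{#1}}}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\begin{center}
{\large\bf Generalized Weber-like interactions:\\
three-body energy conservation and Schwarzschild orbits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Central gravitational forces depending analytically on $r$, $\dot r$, $\ddot r$ and the masses are studied with no hypothesis on the form of the interaction energy. Weak three-body encounters are proved to conserve kinetic energy if and only if the force derives from a pair potential $U(r,\dot r)$. Two bodies do not suffice for this criterion. Among the reversible conservative laws, exactly one gives the Schwarzschild deflection angles, and it reproduces every timelike and null Schwarzschild orbit. Another conservative law gives the perihelion precession, the deflection of light and the Shapiro delay. None gives both that delay and the relativistic deflection of massive bodies.
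\end{abstract}

\section{Introduction}

Since Tisserand [1] carried Weber's electrodynamics over to the planets, several authors have proposed gravitational forces of the {\it Weber-like} form
\begin{equation}\label{W}
\vb F=-\frac{Gmm'}{r^2}\,(1-\mu\dot r^2+\gamma r\ddot r)\,\uv r .
\end{equation}
With $M=m+m'$, such a force advances a perihelion by $\pi\gamma GM/\ell$ per revolution, where $\ell$ is the semi-latus rectum. It gives Einstein's deflection of light when $2\gamma-\mu=3/c^2$ [2,3]. Tisserand's values $(c^2\mu,c^2\gamma)=(1,2)$ fit the deflection, Assis's values $(3,6)$ fit the precession, and Ragusa's values $(9,6)$ fit both.

Bunchaft and Carneiro [4] proved that (\ref{W}) derives from a potential $U(r,\dot r)$ exactly when $\gamma=2\mu$. They concluded that a conservative Weber-like force cannot pass both tests. Their work leaves two matters open.

First, it prescribes the form of the energy. An interaction energy might also depend on tangential velocities or contain many-body terms. We shall see that two bodies obeying Ragusa's law do conserve an energy of the former kind.

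Second, it conjectures that more general conservative forces escape the obstruction, and leaves their study aside. Gin\'e [5] later obtained both effects from a retarded potential, but he approximated it by Assis's force for planets and by Tisserand's for light. Outside the Weber tradition, the potential $-GM/(r-2GM/c^2)$ of Paczy\'nski and Wiita [6] has been succeeded by the Lagrangians of Tejeda and Rosswog [7] and of Witzany and L\"ammerzahl [8]. These give the exact shapes of Schwarzschild orbits. However, their forces are not central, and light and matter require different Lagrangians.

We therefore ask: {\it which central forces built from $r$, $\dot r$, $\ddot r$ admit a conserved energy with any interaction term at all, and how much of Schwarzschild motion can they reproduce?}

Section 2 shows that the energy balance of three bodies forces a potential $U(r,\dot r)$ to exist. The criterion of [4] thus holds without its hypothesis on the energy, and extends from two parameters to an arbitrary analytic function of four variables. Section 3 confirms the conjecture of [4], finds its limit, and singles out the potential
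\begin{equation}\label{US}
U_S=-\frac{Gmm'}{r-r_s}\left(1-\frac{\dot r^2}{c^2}\right),
\qquad r_s=\frac{2GM}{c^2}.
\end{equation}

\section{The form of conservative relational forces}

{\it Def. 1}. A {\it relational law} assigns to each pair of bodies in three-dimensional space the central force $F\uv r$, with
\begin{equation}\label{law}
F=\frac{Gmm'}{r^2}\,\Phi\!\left(\dot r,\ r\ddot r,\ \frac{Gm}{r},\ \frac{Gm'}{r}\right).
\end{equation}
Here $\Phi$ is real analytic on an open box containing the origin of $\mathbb R^4$, is symmetric in its last two arguments, and has the Newtonian value $\Phi(0)=-1$. The bodies obey Newton's second law with the sum of their pair forces.

\medskip
By dimensional analysis, (\ref{law}) is the general form of a law built from $r,\dot r,\ddot r$, the masses, $G$ and $c$. It need not be linear in $\ddot r$ or even in $\dot r$. We expand it as
\begin{equation}\label{exp}
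F=mm'\sum_{n\ge1}\frac{G^n}{r^{n+1}}\,\Phi_n(\dot r,r\ddot r),
\end{equation}
where $\Phi_n(s,z)$ is a symmetric homogeneous polynomial of degree $n-1$ in $m,m'$.

For a pair with relative position, velocity and acceleration $\vb x,\vb v,\vb a$, put
\[
s=\uv r\cdot\vb v,\qquad z=|\vb v|^2-s^2,
\qquad\text{so that}\qquad
\dot r=s,\quad r\ddot r=z+\vb x\cdot\vb a .
\]
A subscript $ij$ means evaluation on $\vb x_i-\vb x_j$ and its derivatives. We also write $\jt=1+|t|$ and
\[
\vb g(\vb x,\vb v)=r^{-2}\Phi_1(s,z)\,\uv r .
\]

Let $V>0$ be so small that the box contains all points $(s,z,0,0)$ with $z\ge0$ and $s^2+z\le V^2$. An {\it encounter} is a set of uniform motions $\vb x_i^0(t)$ which never meet and whose relative speeds lie in $(0,V)$. Their mutual distances are comparable to $\jt$. We treat $G$ as a small parameter, which is equivalent to taking light or widely separated bodies.

\medskip
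{\it Lemma}. Given an encounter and small $G$, the motion with the same data at $t=0$ exists for all $t$ and satisfies
\begin{equation}\label{est}
|\vb a_i|\le CG\jt^{-2},\qquad
|\vb v_i-\vb v_i^0|\le CG,\qquad
|\vb x_i-\vb x_i^0|\le CG\jt .
\end{equation}
For each $t$, as $G\to0$, $\vb a_i/G$ tends to $\sum_{k\ne i}m_k\vb g_{ik}$ evaluated on the uniform motions.

\medskip
{\it Proof}. Consider the region $|\vb x_i-\vb x_i^0|\le\eta\jt$, $|\vb v_i-\vb v_i^0|\le\eta$, with $\eta$ small. There Newton's equations are a fixed-point problem for the vectors $\jt\vb a_i$. On a small fixed ball, the map and its derivative are $O(G/\jt)$. For small $G$ it is a contraction, and its fixed point depends smoothly on the state and obeys the first bound. This is the branch that vanishes with $G$, and it defines the dynamics when $F$ is nonlinear in $\ddot r$. Two integrations give the other bounds, which keep the motion inside the region when $CG<\eta$. The limit follows from (\ref{exp}). $\square$

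\medskip
The total kinetic energy $T$ therefore has limits as $t\to\pm\infty$. Put $\Delta T=T(+\infty)-T(-\infty)$.

\medskip
{\it Def. 2}. A law is {\it elastic for $N$ bodies} if, for some $V$, all positive masses and every $N$-body encounter, $\Delta T=0$ for all sufficiently small $G$.

\medskip
{\it Remark 1}. Suppose that $T$ plus an interaction term is conserved, and that this term tends to zero as the bodies separate. Then the law is elastic, whatever variables the term depends on.

\medskip
{\it Remark 2}. Every {\it reversible} law, meaning one that is even in $\dot r$, is elastic for two bodies. Indeed, $h=|\vb x\times\vb v|$ is constant, and the radial equation gives $\ddot r$ as a function of $r,h,\dot r$ that is even in $\dot r$. So $r(t)$ is symmetric about its minimum, and the initial and final relative speeds agree.

For (\ref{W}) with $\gamma>0$ the two-body energy is explicit. Put $Z(r)=1+\gamma GM/r$ and $\nu=2\mu/\gamma$. The radial equation is
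\[
Z\ddot r-\frac{\mu GM\dot r^2}{r^2}=\frac{h^2}{r^3}-\frac{GM}{r^2}.
\]
Multiplying by $Z^{\nu-1}\dot r$ shows that
\[
\tfrac12Z(r)^{\nu}\dot r^2+\int_r^\infty Z(\rho)^{\nu-1}
\left(\frac{h^2}{\rho^3}-\frac{GM}{\rho^2}\right)d\rho
\]
is constant. At bounded velocity this equals $\frac12|\vb v|^2+O(1/r)$. It lies outside the definition used in [4] because it involves $h$.

\medskip
{\it Theorem}. For a relational law, the following are equivalent.
\begin{description}
\item[(1)] The law is elastic for three bodies.
\item[(2)] For each pair of masses there is a smooth $U(r,\dot r)$ such that $dU/dt=-\dot rF$ along every curve $r(t)$ in the domain of the law.
\item[(3)] $F=F_0(r,\dot r)+F_1(r,\dot r)\,\ddot r$, with
$\partial F_0/\partial\dot r=\dot r\,\partial F_1/\partial r$.
\end{description}
In that case one may take $U=\int_r^\infty F_0(\rho,\dot r)\,d\rho$, and $T+\sum_{i<j}U_{ij}$ is conserved for any number of bodies. We then call the law {\it conservative}.

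\medskip
{\it Proof}. If (2) holds, then $F=-U_r-U_{\dot r}\ddot r/\dot r$ for $\dot r\ne0$. Equality of mixed derivatives and continuity give (3). If (3) holds, the stated $U$ has $U_r=-F_0$ and $U_{\dot r}=-\dot rF_1$, which is (2). Since $dT/dt=\sum_{i<j}\dot r_{ij}F_{ij}$ and $U=O(1/r)$, conservation and (1) follow.

It remains to deduce (3) from (1). By analyticity, (3) is equivalent to the conditions
\begin{equation}\label{Cn}
\Phi_n=A_n(s)+zB_n(s),\qquad A_n'=-nsB_n
\end{equation}
for all $n$ and all masses. We argue by induction. Fix $n\ge1$, assume (\ref{Cn}) at all lower orders, and set
\[
H=T+\sum_{i<j}m_im_j\sum_{l<n}\frac{G^lA_l(\dot r_{ij})}{l\,r_{ij}^{\,l}} .
\]
The lower orders cancel in $dH/dt$, leaving
\begin{equation}\label{dH}
\frac{dH}{dt}=\sum_{i<j}m_im_j\sum_{l\ge n}G^l
\left[r^{-l-1}\dot r\,\Phi_l(\dot r,r\ddot r)\right]_{ij}.
\end{equation}

{\it Step 1: order $G^n$}. Let $p(\vb x,\vb v)=r^{-n-1}s\,\Phi_n(s,z)$. By (\ref{est}) and dominated convergence,
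\[
0=\lim_{G\to0}\frac{\Delta T}{G^n}=\sum_{i<j}m_im_j\int_{-\infty}^{\infty}p_{ij}\,dt ,
\]
with the integrals taken on the uniform motions. This is a polynomial identity in the masses, so we may set $m_3=0$. Thus
\begin{equation}\label{line}
\int_{-\infty}^\infty p(\vb x+\tau\vb v,\vb v)\,d\tau=0
\qquad(\vb x\times\vb v\ne0,\ |\vb v|<V).
\end{equation}
Define
\[
Q(\vb x,\vb v)=\int_0^\infty p(\vb x+\tau\vb v,\vb v)\,d\tau
=-\int_{-\infty}^0p(\vb x+\tau\vb v,\vb v)\,d\tau .
\]
The first integral is smooth away from radially incoming states, and the second away from radially outgoing states. By (\ref{line}) they define one smooth function on $\vb x\ne0$, $0<|\vb v|<V$. It is rotation invariant and homogeneous of degree $-n$ in $\vb x$, so $Q=r^{-n}q(s,z)$.

We have $\vb v\cdot\nabla_{\vb x}Q=-p$. In uniform motion $\dot s=z/r$ and $\dot z=-2sz/r$, so for $z>0$ this reads
\begin{equation}\label{tr}
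s\,\Phi_n=nsq-z\,\partial_sq+2sz\,\partial_zq .
\end{equation}

{\it Step 2: order $G^{n+1}$}. Put $\tilde H=H+G^n\sum_{i<j}m_im_jQ_{ij}$ and
\begin{equation}\label{P}
\vb P=\nabla_{\vb v}Q+r^{-n}s\,\partial_z\Phi_n\,\uv r .
\end{equation}
For $|\vb v|$ in a compact subset of $(0,V)$, both $Q$ and $\vb P$ are $O(r^{-n})$. In (\ref{dH}), expand $r\ddot r=z+\vb x\cdot\vb a$, where $\vb x\cdot\vb a=O(G/\jt)$. The terms $p_{ij}$ cancel, and
\[
\frac{d\tilde H}{dt}=\sum_{i<j}m_im_j
\left[G^n\,\vb P\cdot\vb a+G^{n+1}r^{-n-2}s\,\Phi_{n+1}(s,z)\right]_{ij}
+O(G^{n+2}\jt^{-n-3}).
\]
Since $\tilde H-T\to0$ as $t\to\pm\infty$, the Lemma and dominated convergence give
\begin{equation}\label{second}
\lim_{G\to0}\frac{\Delta T}{G^{n+1}}=\sum_{i<j}m_im_jW_{ij}+m_1m_2m_3W .
\end{equation}
Here $W_{ij}$ is a polynomial in $m_i,m_j$ that does not involve the third body, and
\begin{equation}\label{W3}
\begin{split}
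W=\int_{-\infty}^\infty\big[&(\vb P_{12}-\vb P_{32})\cdot\vb g_{13}
-\vb P_{12}\cdot\vb g_{23}-\vb P_{32}\cdot\vb g_{21}\\
&+\vb P_{13}\cdot(\vb g_{12}-\vb g_{32})\big]\,dt
\end{split}
\end{equation}
on the uniform motions. The polynomial (\ref{second}) vanishes identically. Setting each mass to zero in turn gives $W_{ij}=0$, and hence $W=0$.

We now separate the dependence on the masses. Write
\[
\Phi_n=\sum_{d=0}^{n-1}m^d(m')^{n-1-d}\,\Phi_n^{(d)} .
\]
By symmetry it suffices to prove (\ref{Cn}) for each $\Phi_n^{(d)}$ with $d\le(n-1)/2$. In $W=0$, set $m_3=m_1$ and take the coefficient of $m_1^dm_2^{n-1-d}$. From now on $\Phi_n$, $q$ and $\vb P$ denote the corresponding coefficients. If $n\ge2$, the last term of (\ref{W3}) drops out, because it does not contain $m_2$.

\medskip
{\it Step 3: a close passage}. Choose the encounter
\begin{equation}\label{enc}
\vb x_2^0=0,\qquad \vb x_3^0=\vb R+t\vb v',\qquad
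\vb x_1^0=\vb R+b\,\vb e+t\vb v .
\end{equation}
Here $\vb R\times\vb v$ and $\vb R\times\vb v'$ are nonzero, and $\vb e$ is a unit vector orthogonal to $\vb w=\vb v-\vb v'\ne0$. Put $w=|\vb w|$ and let $b\to0^+$.

The distances $r_{12}$ and $r_{32}$ stay above a fixed multiple of $\jt$. So the second and third terms of (\ref{W3}) contribute $O(1)$. The last term, present only for $n=1$, contributes at most
\[
C\int(b^2+w^2t^2)^{-1/2}\jt^{-2}dt=O(|\ln b|).
\]
In the first term substitute $wt=b\cot\theta$. Then $\uv r_{13}=\vb e\sin\theta+\uv w\cos\theta$ and $|dt|/r_{13}^2=d\theta/(bw)$. The factor $\vb P_{12}-\vb P_{32}$ is bounded, and $t\to0$ at fixed $\theta$. Hence
\[
bwW\to[\vb P(\vb R,\vb v)-\vb P(\vb R,\vb v')]\cdot
\int_0^\pi(\vb e\sin\theta+\uv w\cos\theta)\,
\Phi_1(w\cos\theta,w^2\sin^2\theta)\,d\theta .
\]
The $\uv w$ component of the integral vanishes by (\ref{line}) for $n=1$. Therefore
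\begin{equation}\label{lim}
\lim_{b\to0}bW=-\frac{2D(w)}{w}\,
[\vb P(\vb R,\vb v)-\vb P(\vb R,\vb v')]\cdot\vb e ,
\end{equation}
where
\begin{equation}\label{D}
D(w)=-\frac12\int_0^\pi\sin\theta\;\Phi_1(w\cos\theta,w^2\sin^2\theta)\,d\theta .
\end{equation}
Now $W=0$ and $D(0)=1$. It follows that $\vb P(\vb R,\vb v)-\vb P(\vb R,\vb v')$ is parallel to $\vb v-\vb v'$ whenever $\vb v'$ is close to $\vb v$.

\medskip
{\it Step 4: solution of this condition}. The same condition arises for the collision invariants of Landau's kinetic equation, and we begin with the argument used there. Fix $|\vb R|=1$. The set $|\vb v|<V$, $\vb R\times\vb v\ne0$ is connected. On it the Jacobian $\partial\vb P/\partial\vb v$ maps every vector to a multiple of itself, so it equals $\kappa(\vb v)$ times the identity. For Cartesian indices $\alpha\ne\beta$, without summation,
\[
\partial_\beta\kappa=\partial_\beta\partial_\alpha P_\alpha
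=\partial_\alpha\partial_\beta P_\alpha=0 .
\]
So $\kappa$ is constant. Symmetry under rotations about $\vb R$ then gives $\vb P=\kappa\vb v+\lambda\vb R$, with $\lambda$ constant.

The tangential and radial components of (\ref{P}) are now
\begin{equation}\label{comp}
2\,\partial_zq=\kappa,\qquad
\partial_sq+s\,\partial_z\Phi_n=\kappa s+\lambda ,
\end{equation}
for $z>0$, $s^2+z<V^2$. The first equation gives $q=\phi(s)+\kappa z/2$, and (\ref{tr}) becomes
\[
s\,\Phi_n=ns\phi-z\phi'+(1+n/2)\,\kappa sz .
\]
Inserting this in the second equation of (\ref{comp}) yields $n\kappa s/2=\lambda$ for all $|s|<V$. Thus $\kappa=\lambda=0$ and
\begin{equation}\label{phi}
s\,\Phi_n=ns\phi-z\phi' .
\end{equation}
This is (\ref{Cn}), with $A_n=n\phi$, on an open set. Analyticity extends it to the whole domain and completes the induction. $\square$

\medskip
{\it Corollary}. For the Weber-like force (\ref{W}), any three masses, and the encounter (\ref{enc}),
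\begin{equation}\label{gain}
\lim_{b\to0}\lim_{G\to0}\frac{b\,\Delta T}{G^2}
=\frac{2m_1m_2m_3}{3|\vb R|}\,(\gamma-2\mu)
\left[1+\frac{(2\gamma-\mu)w^2}{3}\right](\uv R\cdot\uv w)(\uv R\cdot\vb e).
\end{equation}
If $\gamma\ne2\mu$, three isolated bodies can therefore gain or lose kinetic energy in an encounter.

\medskip
{\it Proof}. Here $\Phi_1=-1+\mu s^2-\gamma z$ and $\Phi_2=0$. Equation (\ref{line}) holds by parity, so the calculations leading to (\ref{second}) and (\ref{lim}) apply with $n=1$. The function $q=-1+\mu s^2+(2\mu-\gamma)z/3$ solves (\ref{tr}), and $q/r$ vanishes at infinity, so $Q=q/r$. Hence
\[
\vb P=\frac{2\mu-\gamma}{3r}\,(2\vb v+s\,\uv r),\qquad
D(w)=1+\frac{(2\gamma-\mu)w^2}{3}.
\]
Each $W_{ij}=(m_i+m_j)\int\vb P_{ij}\cdot\vb g_{ij}\,dt$ vanishes, since the integrand is odd about closest approach. Equations (\ref{second}) and (\ref{lim}) give (\ref{gain}). $\square$

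\medskip
The conclusion also holds for electric or other couplings. If $Gm_im_j$ is replaced by $Gk_{ij}$ with $k_{ij}\neq0$, the factor $m_1m_2m_3[\vb P(\vb R,\vb v)-\vb P(\vb R,\vb v')]$ becomes
\[
k_{13}\left[\frac{k_{12}}{m_1}\vb P(\vb R,\vb v)-\frac{k_{23}}{m_3}\vb P(\vb R,\vb v')\right].
\]
When the two ratios are equal, the calculation is as above. When they differ and $\gamma\ne2\mu$, the component along a generic $\vb e$ is nonzero for small $w$.

\section{Conservative relational forces and gravitational observations}

As in [3,4], light is treated as a body with speed $c$ at infinity. We accordingly assume that the domain of the law allows $V=c$. Let $\chi(v,b)$ be the two-body deflection angle at asymptotic speed $v$ and impact parameter $b$. We consider four leading-order predictions of general relativity.
\begin{description}
\item[(T1)] The perihelion advances by $6\pi GM/(c^2\ell)$ per revolution.
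\item[(T2)] Light is deflected by $4GM/(c^2b)$.
\item[(T3)] Light passing the central body between distances $r_1,r_2\gg b$ has the Shapiro delay [9] $(2GM/c^3)[\ln(r_1r_2/b^2)+O(1)]$.
\item[(T4)] Massive bodies are deflected by $2GM(1+v^2/c^2)/(bv^2)$, for $v$ in some open subinterval of $(0,c)$.
\end{description}
We first show that (T1), (T2) and (T4) can be met in their exact, strong-field form.

\medskip
{\it Proposition 1}. (a) Under (\ref{US}), the relative motions in $r>r_s$ with energy at most $mm'c^2/(2M)$ are exactly the spatial projections of the timelike and null geodesics of the Schwarzschild metric of mass $M$. Asymptotic speeds and impact parameters agree.

(b) Suppose that, for given masses, a reversible conservative law has the Schwarzschild angle $\chi(v,b)$ for all $v$ in an open subinterval of $(0,c)$ and all large $b$. Then its potential for these masses is (\ref{US}).

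\medskip
{\it Proof}. (a) We eliminate the ignorable time coordinate, in the classical manner of Routh and Eisenhart [10]. Let $\Lambda=1-r_s/r$ and let $t_S$ be Schwarzschild time. In the orbital plane, geodesics follow from the Lagrangian
\[
\tfrac12\left(-\Lambda c^2\dot t_S^{\,2}+\dot r^2/\Lambda+r^2\dot\theta^2\right).
\]
Both $\Lambda\dot t_S$ and $h=r^2\dot\theta$ are constant. On a causal geodesic the former is nonzero, so we can scale the affine parameter $t$ to make $\Lambda\dot t_S=1$. The radial equation is then
\[
\frac{\ddot r}{\Lambda}+\frac{\Lambda'}{2\Lambda^2}(c^2-\dot r^2)=\frac{h^2}{r^3},
\]
that is,
\[
\ddot r-\frac{h^2}{r^3}=-\frac{GM}{(r-r_s)^2}
\left[1-\frac{\dot r^2}{c^2}+\frac{2(r-r_s)\ddot r}{c^2}\right].
\]
This is Newton's equation with reduced mass $mm'/M$ and the force derived from (\ref{US}). That force is a relational law in the sense of Def.~1.

Conversely, each Newtonian solution gives a geodesic on integrating $\dot t_S=1/\Lambda$. Its tangent has squared norm
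\[
\frac{\dot r^2-c^2}{\Lambda}+\frac{h^2}{r^2}
=|\vb v|^2+\frac{2M}{mm'}\,U_S-c^2 ,
\]
which gives the stated range of energies. Since $\dot t_S\to1$ at infinity, the asymptotic data agree.

(b) Put $y=b/r$, and let primes denote derivatives in the polar angle. Since $h=bv$, the orbit equation is
\[
y''+y=-\frac{M}{v^2}\sum_{n\ge1}\left(\frac Gb\right)^{n}y^{n-1}\,
\Phi_n(-vy',-v^2yy''),\qquad y(0)=0,\quad y'(0)=1 .
\]
For small $G/b$ it can be solved analytically for $y''$. Its solution is a regular perturbation of $\sin\theta$ on a compact interval, and its next zero is at $\pi+\chi$.

Suppose that two laws first differ at order $n$, by $\delta\Phi_n$. Their solutions agree below that order, and variation of constants gives
\begin{equation}\label{dchi}
\delta\chi=-\frac{G^nM}{b^nv^2}\int_0^\pi\sin^n\theta\;
\delta\Phi_n(v\cos\theta,v^2\sin^2\theta)\,d\theta+O(b^{-n-1}).
\end{equation}
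For conservative laws, $\delta\Phi_n$ has the form (\ref{phi}), where $mm'G^nr^{-n}\phi(\dot r)$ is the leading difference of the potentials. Let $J_{n,k}=\int_0^\pi\sin^n\theta\cos^{2k}\theta\,d\theta>0$. Integration by parts gives $(2k-1)J_{n+2,k-1}=(n+1)J_{n,k}$ for $k\geq1$. So the monomial $\phi=s^{2k}$, $k\ge0$, contributes
\begin{equation}\label{mono}
\frac{n+2k}{1-2k}\,J_{n,k}\,v^{2k}
\end{equation}
to the integral in (\ref{dchi}). None of these coefficients is zero. Odd monomials contribute nothing.

Now compare the given law with (\ref{US}). The integral is analytic in $v$ and vanishes on an interval, so all its Taylor coefficients vanish. By reversibility $\phi$ is even, so $\phi=0$. The two laws therefore differ at no order, and by analyticity they coincide. $\square$

\medskip
In (a), Newtonian time is an affine parameter and differs from $t_S$, so the agreement of orbits does not extend to travel times. The next result shows that no other conservative law avoids this defect.

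\medskip
{\it Proposition 2}. A subset of the tests (T1)--(T4) is passed by some conservative relational law if and only if it does not contain both (T3) and (T4). In particular, (T1), (T2) and (T3) are passed by
\begin{equation}\label{U3}
U=-\frac{Gmm'}{r}\left(1-3\frac{\dot r^2}{c^2}
+15\frac{\dot r^4}{c^4}-15\frac{\dot r^6}{c^6}\right).
\end{equation}

\medskip
{\it Proof}. By the Theorem, any conservative law has
\[
U=-\frac{Gmm'}{r}f(\dot r)+O(G^2),
\]
with $f$ analytic. Write $f(s)=\sum_jf_js^j$ near zero. Comparison with free motion in (\ref{dchi}) gives $\chi=2GMD(v)/(bv^2)$ at first order, with $D$ as in (\ref{D}). Since $J_{1,k}=2/(2k+1)$, (\ref{mono}) gives the Taylor series
\begin{equation}\label{Df}
D(v)=\sum_{k\ge0}\frac{f_{2k}\,v^{2k}}{1-2k}.
\end{equation}
Test (T2) requires $D(c)=2$. By analyticity, (T4) requires $D(v)\equiv1+v^2/c^2$. By (\ref{Df}) the even part of $f$ is then $1-s^2/c^2$, so
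\begin{equation}\label{zero}
f(c)+f(-c)=0 .
\end{equation}

For the delay, fix the endpoints of the ray. Its length differs from that of the chord by $O(G^2)$. Energy conservation gives $|\vb v|^2=c^2+2GMf(\dot r)/r+O(G^2)$. On the chord put $r=b/\sin\theta$ and $\dot r=c\cos\theta$. The first-order delay is
\[
-\frac{GM}{c^3}\int\frac{f(c\cos\theta)}{\sin\theta}\,d\theta
=-\frac{GM}{c^3}\left[f(-c)\ln\frac{r_1}{b}+f(c)\ln\frac{r_2}{b}+O(1)\right],
\]
where $\theta$ runs from $\arcsin(b/r_2)$ to $\pi-\arcsin(b/r_1)$. Thus (T3) is equivalent to $f(c)=f(-c)=-2$, which contradicts (\ref{zero}).

It remains to realize the two maximal subsets. Proposition 1 gives (T1), (T2) and (T4). The potential (\ref{U3}) agrees with Assis's through order $c^{-2}$, so it has $\gamma=6/c^2$ at that order and passes (T1). It also has
\[
D(c)=1+3-5+3=2,\qquad f(\pm c)=1-3+15-15=-2 ,
\]
so it passes (T2) and (T3). $\square$

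\section{Conclusions and conjectures}

For relational laws, the existence of a potential $U(r,\dot r)$ follows from the energy balance of three bodies, even in arbitrarily slow and weak encounters. Contrary to a suggestion in [4], a pair with $\gamma\ne2\mu$ needs no exchange of energy with its surroundings. The failure of Ragusa's law appears with a third body and is measured by (\ref{gain}).

The way out conjectured in [4] exists. The potential (\ref{U3}) reduces to Assis's at low speed and passes three classical tests. The potential (\ref{US}) gives the exact orbits of both matter and light from a single central force, and is the only reversible relational potential that does so. The obstruction that survives for the whole class sets the Shapiro delay against the deflection of massive bodies. These comparisons concern two-body trajectories only. They say nothing about clocks, spin or radiation, and do not make either potential a viable theory of gravitation.

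We conjecture that three-body elasticity also implies the existence of pair potentials $U(\vb x,\vb v)$ for analytic, Galilean-invariant pair forces with a Newtonian limit that obey the third law only in its weak form. Laws containing higher derivatives of $r$ also remain to be examined.

\end{document}
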